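\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\xe}{\xi_{\text{eff}}}
\newcommand{\Zcl}{Z_{\text{cl}}}
\newcommand{\Zol}{Z'_{\text{1-loop}}}
\newcommand{\Zv}{Z_{\text{v}}}
\newcommand{\Zav}{Z_{\text{av}}}
\DeclareMathOperator{\CT}{CT}

\title{Convergent Higgs branch factorization on $S^3\times S^1$\\ for arbitrary gauge group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Higgs branch formula for the $S^3\times S^1$ partition function of anomaly-free $\mathcal N=1$ gauge theories with arbitrary gauge group and matter representation, valid for almost all fugacities. For non-degenerate vacua, the elliptic vortex series of a Higgs phase converge absolutely if and only if an anomaly-shifted Fayet-Iliopoulos parameter lies inside that phase, and they then reproduce the index. A semisimple group never meets this condition. We meet it by deforming the vector multiplet without creating new poles, and obtain the index as a limit of finite sums of products of convergent vortex and anti-vortex series. We also obtain a convergent residue formula in any rank that requires no limit. Examples include $SU(N)$ SQCD and $\mathcal N=4$ super Yang-Mills theory.
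\end{abstract}

\tableofcontents

\section{Introduction and outlook}

Supersymmetric localization \cite{Pestun} turns many partition functions into finite-dimensional integrals over a Coulomb branch. In two and three dimensions the same quantities can often be written as finite sums over Higgs vacua, each vacuum carrying a vortex and an anti-vortex series \cite{Pasquetti,BC,DGLL,BDP,FHY,BP}.

For the four-dimensional index \cite{Romelsberger,KMMR,DO}, a factorization of this kind was found by Peelaers \cite{Peelaers} and by Yoshida \cite{Yoshida}. Nieri and Pasquetti extended it to other backgrounds \cite{NP}. Similar residue sums have been written for $\mathcal N=4$ super Yang-Mills theory \cite{GJLLL}, and they underlie the study of modular properties in \cite{JLLL}. As identities between functions, however, these formulas are formal. The poles of the integrand accumulate at the origin, whose contribution is explicitly set aside in \cite{Peelaers}, and the vortex series are non-terminating elliptic hypergeometric series with small denominators.

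Krotkov and Spiridonov computed radii of convergence of such series for special pairs of bases $p,q$ \cite{KS}. Spiridonov applied this to the residues of the elliptic beta integral, leaving open both the convergence for general bases and the contribution of the origin \cite{Spi24}. The work closest to ours is that of van Leuven, Mathieson and Roy \cite{LMR}. They argued that the residue sum diverges with the usual Haar measure, and obtained convergent sums by using a reduced measure. Their sums do not factorize. They give the full index for gauge group $SU(2)$, and in higher rank they treat the Macdonald limit of the $\mathcal N=4$ $SU(3)$ theory. The Bethe Ansatz formula \cite{CKW,BM} is of a different nature and needs $p$ and $q$ to be powers of a common fugacity.

This leaves the question of when, and in what sense, the index factorizes. We answer it for any compact connected gauge group and any anomaly-free matter content. Our main result is that, for almost all fugacities in the usual domain of the Coulomb branch integral,
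\begin{equation}\label{main}
I=\lim_{t\to1}\ \sum_{\text{Higgs vacua}}\Zcl\ \Zol\ \Zv(t)\ \Zav(t)\;.
\end{equation}
The set of vacua is finite and independent of the regulator $t$, and every series converges absolutely. If more poles can meet than the rank of the group, as happens with adjoint matter, each vacuum contributes a finite sum of such products.

Convergence is controlled by an effective Fayet-Iliopoulos (FI) parameter $\xe$, which differs from the bare one by a mixed anomaly. For almost all fugacities of a theory with non-degenerate vacua, the series of a Higgs phase converge absolutely exactly when $\xe$ lies inside that phase, and then the origin does not contribute (Theorems \ref{thm:fact} and \ref{thm:sharp}). For a semisimple group $\xe=0$. The $SU(2)$ formula of \cite{Peelaers} therefore does not converge absolutely, and the regulator in \eqref{main} cannot be dropped. Our regulator shifts the argument of one of the two theta functions associated with each positive root. This produces a continuous FI parameter and no new poles. The same estimates extend the non-factorized formula of \cite{LMR} to the full index of every semisimple gauge theory (Theorem \ref{thm:reduced}).

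Several ingredients come from elsewhere. The passage to the Cartan theory is used in \cite{Peelaers}, and a limit of vanishing FI parameter is taken in three dimensions in \cite{NP}. Ratios of theta functions represent FI terms in \cite{BDP,NP}. The picture of a moving contour that sheds vortices is that of \cite{BP,Peelaers}. Our higher-rank version of it is modeled on the residue lemma of Heckman and Opdam \cite{HO}, and it selects poles by the Jeffrey-Kirwan rule \cite{JK}. The use of equidistribution to control small denominators goes back to \cite{HL} and was applied to elliptic series in \cite{KS}.

We work with the matrix integral throughout, and it remains to derive the regulator from the path integral. We also do not decide whether the series can converge conditionally when $\xe$ is on the boundary of a phase. The lens space index and the modular properties of the convergent series are natural next problems.

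The paper is organized as follows. Section \ref{sec:index} introduces the deformed index and our assumptions. Section \ref{sec:vacua} describes the vacua and their vortex series. In section \ref{sec:comp} we compute the index, and section \ref{sec:ex} contains examples. The appendices prove a growth estimate for the elliptic gamma function and a combinatorial identity.

\section{Supersymmetric index, deformation and effective FI parameter}\label{sec:index}

\paragraph{Coulomb branch integral}
Let $G$ be compact and connected, with rank $r$, Weyl group $\mathcal W$ and positive roots $\alpha>0$. We use coordinates $z\in(\C^*)^r$ on the complexified maximal torus, so that weights are vectors in $\Z^r$. We write $\rho(m)=\rho\cdot m$ for the Euclidean product. Fix $0<|p|,|q|<1$ and set
\begin{equation}
\omega_1=-\log|p|\;,\qquad \omega_2=-\log|q|\;,\qquad s=-(\log|z_1|,\dots,\log|z_r|)\;.
\end{equation}
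The components of the chiral multiplets are labeled by $j$. Each has a gauge weight $\rho_j$ and a fugacity $y_j$, which is $(pq)^{R_j/2}$ times a flavor fugacity for R-charge $R_j$. We assume $0<|y_j|<1$. Components of weight zero give an overall factor and are omitted. The other weights are assumed to span $\R^r$. With an integer FI parameter $\xi$ for the abelian factors, define
\begin{align}
I(t)&=\mathcal N\oint_{s=0}\prod_{a=1}^r\frac{dz_a}{2\pi i z_a}\ \Delta_t(z)\;,\qquad \mathcal N=\frac{(p;p)_\infty^r\,(q;q)_\infty^r}{|\mathcal W|}\;,\\
\Delta_t(z)&=z^\xi\prod_{\alpha>0}\theta(z^\alpha;p)\,\theta(t_\alpha z^{-\alpha};q)\ \prod_j\Gamma(y_jz^{-\rho_j})\;.\label{Delta}
\end{align}
The special functions are recalled in appendix \ref{app:gamma}. The function $I(t)$ is holomorphic in all $t_\alpha\in\C^*$, and the index is $I=I(1)$ \cite{DO}.

\paragraph{Anomaly cancellation}
We assume that the gauge-gravitational, cubic gauge and gauge-gauge-global anomalies vanish. This means that for all $m,n\in\Z^r$
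\begin{equation}\label{anom}
\sum_j\rho_j=0\;,\qquad \sum_j\rho_j^{\otimes3}=0\;,\qquad
\prod_jy_j^{\rho_j(m)\rho_j(n)}=(pq)^{\frac12\sum_j\rho_j(m)\rho_j(n)-\sum_{\alpha>0}\alpha(m)\alpha(n)}\;.
\end{equation}
The last exponent is an integer, since $\sum_j\rho_j(m)\rho_j(n)\equiv\sum_j\rho_j(m)^2\rho_j(n)=0$ modulo two.

\paragraph{Effective FI parameter}
Let $\mu_j=\log|y_j/\sqrt{pq}|$. The vector that will govern convergence is
\begin{equation}\label{xieff}
\xe=\xi+\frac{1}{2\omega_1\omega_2}\sum_j\mu_j^2\,\rho_j+\sum_{\alpha>0}\frac{\log|t_\alpha|}{\log|q|}\,\alpha\;.
\end{equation}
The second term is a gauge-global-global anomaly coefficient. The first two terms are Weyl invariant, so they vanish if $G$ is semisimple.

\paragraph{Conditions on the fugacities}
Terms of the vortex series can have poles on a dense set of fugacities, so we need an arithmetic condition. For $w\in\C^*$ let
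\begin{equation}
\|w\|=\min\Big(1,\ \min_{n\in\Z}|\log w+2\pi i n|\Big)\;,\qquad d(w)=\min_{k,l\geq0}\|wp^kq^l\|\;.
\end{equation}
Thus $\|ww'\|\le\|w\|+\|w'\|$, and $d(w)$ measures the distance to the nearest pole of $\Gamma$. A \emph{circuit} is a primitive integer relation $\sum_jc_j\rho_j=0$ of minimal support. There are finitely many circuits, and each has a gauge-invariant fugacity $y^c=\prod_jy_j^{c_j}$. We call the fugacities
\begin{itemize}
\item \emph{Diophantine} if $p^kq^l\neq1$ for $(k,l)\neq(0,0)$, and there are $C,K>0$ such that
\begin{equation}\label{dioph}
\|wp^kq^l\|\geq C^{-1}(1+|k|+|l|)^{-K}
\end{equation}
whenever $k,l\in\Z$, $w$ is $1$ or some $y^c$, and $wp^kq^l\neq1$;
\item \emph{non-resonant} if the group $p^\Z q^\Z$ is dense in $\C^*$;
\item \emph{non-degenerate} if no $y^c$ belongs to $p^\Z q^\Z$.
\end{itemize}

The first two conditions hold almost everywhere. Take as coordinates $\log p$, $\log q$ and the non-anomalous flavor chemical potentials. Then $\log(wp^kq^l)$ is an affine function whose gradient has norm at least one for all but finitely many $(k,l)$. For these $(k,l)$, the set where $\|wp^kq^l\|<\tau$ has volume $O(\tau)$ in any bounded region, uniformly in $k,l$. The Borel-Cantelli lemma gives \eqref{dioph} with $K=3$. Resonance means that a non-trivial unitary character of $\C^*$ equals one on both $p$ and $q$, which happens on countably many real hypersurfaces.

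The real backgrounds of \cite{Peelaers} have $q=\bar p$. They are resonant, but almost all of them are Diophantine by the same argument. Degeneracy is usually a property of the matter content. From now on the fugacities are Diophantine, and we assume the other two conditions only where stated.

\section{Higgs vacua and vortex series}\label{sec:vacua}

In this section the fugacities are non-degenerate.

\paragraph{Shifts of the integrand}
Let $[w;p,q]_k=\Gamma(p^kw)/\Gamma(w)$. This equals $\prod_{i=0}^{k-1}\theta(p^iw;q)$ for $k\geq0$, and $\prod_{i=1}^{-k}\theta(p^{-i}w;q)^{-1}$ for $k<0$. For $m,n\in\Z^r$ define
\begin{align}
A_m(x)&=p^{\xi(m)}\prod_{\alpha>0}(-x^{-\alpha})^{\alpha(m)}\,p^{-\binom{\alpha(m)}2}\,\theta\big(t_\alpha x^{-\alpha}p^{-\alpha(m)};q\big)\prod_j[y_jx^{-\rho_j};p,q]_{-\rho_j(m)}\;,\label{A}\\
B_n(x)&=q^{\xi(n)}\prod_{\alpha>0}(-t_\alpha x^{-\alpha})^{\alpha(n)}\,q^{-\binom{\alpha(n)+1}2}\,\theta\big(x^{\alpha}q^{\alpha(n)};p\big)\prod_j[y_jx^{-\rho_j};q,p]_{-\rho_j(n)}\;.\label{B}
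\end{align}
Apply the shift formulas \eqref{shifts} to $\Delta_t(xp^mq^n)$. Among the factors involving both $m$ and $n$, the signs and those cubic in the weights cancel by $\sum_j\rho_j^{\otimes3}=0$. What remains of them is
\begin{equation}\label{intertwine}
(pq)^{\frac12\sum_j\rho_j(m)\rho_j(n)-\sum_{\alpha>0}\alpha(m)\alpha(n)}\prod_jy_j^{-\rho_j(m)\rho_j(n)}\;.
\end{equation}
This does not contain $t_\alpha$, and it equals one by \eqref{anom}. The familiar link between anomaly cancellation and factorization \cite{Peelaers,Yoshida,NP} thus survives the deformation:
\begin{equation}\label{cocycle}
\Delta_t(xp^mq^n)=x^\xi\,\prod_j\Gamma(y_jx^{-\rho_j})\ A_m(x)\,B_n(x)\;.
\end{equation}

\paragraph{Phases}
A \emph{wall} is a cone generated by fewer than $r$ of the weights $\rho_j$. A \emph{chamber}, or Higgs phase, is a connected component of the complement of the walls. Chambers are open convex rational polyhedral cones, namely the interiors of the maximal cones of the secondary fan \cite[ch.~14]{CLS}. A \emph{basis} $\sigma$ is a set of $r$ chirals with linearly independent weights. The cone generated by these weights is bounded by walls, so it either contains a given chamber or is disjoint from it.

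\paragraph{Vacua}
A pole of type $\sigma$ is a point $x$ with
\begin{equation}\label{pole}
x^{\rho_j}=y_j\,p^{k_j}q^{l_j}\;,\qquad k_j,l_j\in\Z_{\geq0}\;,\qquad j\in\sigma\;.
\end{equation}
A \emph{Higgs vacuum} of the chamber $\fc$ consists of a basis $\sigma$ whose cone contains $\fc$, together with a class of poles of type $\sigma$ modulo $x\to xp^mq^n$. Let $\det\sigma$ be the determinant of the weights. There are $|\det\sigma|$ classes of $k$, as many classes of $l$, and as many solutions $x$ for given $k,l$. Each basis therefore gives $|\det\sigma|^3$ vacua. When $|\det\sigma|=1$ one can take $k=l=0$.

\paragraph{Vortices}
Choose a representative $x$ of each vacuum and put
\begin{align}
\Zcl&=x^\xi\;,& \Zol&=\frac{\mathcal N}{|\det\sigma|}\lim_{z\to x}\ \prod_{j\in\sigma}\big(1-y_jp^{k_j}q^{l_j}z^{-\rho_j}\big)\prod_j\Gamma(y_jz^{-\rho_j})\;,\\
\Zv&=\sum_mA_m(x)\;,& \Zav&=\sum_nB_n(x)\;.\label{series}
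\end{align}
The sums run over $m,n\in\Z^r$ with $k_j+\rho_j(m)\geq0$ and $l_j+\rho_j(n)\geq0$ for all $j\in\sigma$. By non-degeneracy, $y_jx^{-\rho_j}\notin p^\Z q^\Z$ for $j\notin\sigma$. Hence $\Zol$ and all the brackets in \eqref{A} and \eqref{B} are finite and non-zero. A vector multiplet factor vanishes for at most one value of $\alpha(m)$ or $\alpha(n)$, so both series have non-zero terms.

By \eqref{cocycle}, the residue of $\mathcal N\Delta_t$ at $xp^mq^n$ is $\Zcl\Zol A_mB_n$. These residues are thus absolutely summable if and only if both series \eqref{series} converge absolutely.

\section{Computation of the index}\label{sec:comp}

We bound the integrand, move the contour a finite distance, and then send it to infinity. The fugacities are non-degenerate in sections \ref{sec:mixed}, \ref{sec:higgs} and \ref{sec:sharp}. The letter $C$ denotes constants that may change from line to line.

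\subsection{One-loop determinants far from the unit torus}

Introduce the polynomials
\begin{equation}
P(u)=-\frac{u^3}{6\omega_1\omega_2}+\frac{\omega_1^2+\omega_2^2}{24\omega_1\omega_2}\,u\;,\qquad Q_\omega(u)=\frac{(u+\omega/2)^2}{2\omega}-\frac{\omega}{24}\;.
\end{equation}
In appendix \ref{app:gamma} we prove that $|\theta(w;q)|\leq Ce^{Q_{\omega_2}(\log|w|)}$, likewise for $p$, and that
\begin{equation}\label{gammabound}
|\Gamma(w)|\leq C_\delta\,\frac{e^{P(u)+\delta|u|}}{d(w)}\;,\qquad u=\log|w/\sqrt{pq}|\;,
\end{equation}
for every $\delta>\delta_0$. The constant $\delta_0=\delta_0(p,q)$ is finite, and it is zero in the non-resonant case.

For the integrand \eqref{Delta} the polynomials add up to
\begin{equation}\label{polysum}
-\xi\cdot s+\sum_jP(\mu_j+\rho_j\cdot s)+\sum_{\alpha>0}\Big[Q_{\omega_1}(-\alpha\cdot s)+Q_{\omega_2}(\alpha\cdot s+\log|t_\alpha|)\Big]=-\xe\cdot s+\text{const}\;.
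\end{equation}
Indeed, the cubic terms cancel by \eqref{anom}. The quadratic terms cancel because the modulus of the last condition in \eqref{anom} reads $\sum_j\mu_j(\rho_j\cdot s)^2=(\omega_1+\omega_2)\sum_{\alpha>0}(\alpha\cdot s)^2$. The linear terms give \eqref{xieff}, using $\sum_j\rho_j=0$. Hence $\Phi=\Delta_t$ obeys
\begin{equation}\label{bound}
|\Phi(z)|\leq C\,e^{-\eta\cdot s+\delta|s|}\prod_jd(y_jz^{-\rho_j})^{-1}
\end{equation}
with $\eta=\xe$, for every $\delta>\delta_*\equiv\delta_0\sum_j|\rho_j|$. Note that $\delta_*$ does not depend on $t$ or $\xi$.

The next two subsections apply to any meromorphic function $\Phi$ obeying \eqref{bound}.

\subsection{Deformed Coulomb branch and mixed branches}\label{sec:mixed}

The poles of $\Phi$ are at most simple and lie on the divisors $w_D=1$. Here $D=(j,k,l)$ with $k,l\geq0$, and
\begin{equation}
w_D=y_jp^kq^lz^{-\rho_j}\;,\qquad \rho_D=\rho_j\;,\qquad h_D=-\log|y_jp^kq^l|>0\;,
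\end{equation}
so that $|w_D|=e^{\rho_D\cdot s-h_D}$. A \emph{branch} $F$ is a possibly empty set of divisors with linearly independent weights. Divisors that do not form a branch have no common point, by non-degeneracy and the multiplicative independence of $p,q$.

Fix $\zeta\in\R^r$. Let $s_F$ be its orthogonal projection on the affine space $\{\rho_D\cdot s=h_D,\ D\in F\}$, and write
\begin{equation}\label{Dterm}
\zeta=s_F+\sum_{D\in F}\lambda^F_D\,\rho_D\;.
\end{equation}
We call $F$ \emph{active} if all $\lambda_D^F>0$. Equation \eqref{Dterm} plays the role of the D-term equation. The empty branch is always active and is the deformed Coulomb branch. For $U(1)$ with unit charge, activity reads $k\omega_1+l\omega_2-\log|y_j|<\zeta$, which is the counterpart of the bound on vortex numbers in \cite{Peelaers}. Taking the product of \eqref{Dterm} with $s_F$ gives, for active $F$,
\begin{equation}\label{proj}
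\zeta\cdot s_F\geq|s_F|^2\;,\qquad\text{and hence}\qquad |s_F|\leq|\zeta|\;.
\end{equation}

Let $\mathcal P$ be a finite set of divisors that includes all those meeting the region $|s|<|\zeta|+1$. It contains every active branch. We take $\zeta$ generic, meaning that $\rho_D\cdot s_F\neq h_D$ whenever $D\notin F$ and $F\cup\{D\}\subset\mathcal P$ is a branch. The set $\{s=s_F,\ w_D=1\text{ for }D\in F\}$ is a coset of a compact group. Let $J_F$ be the average of $\Phi\prod_{D\in F}(1-w_D)$ over it. We claim that
\begin{equation}\label{finitezeta}
\oint_{s=0}\prod_a\frac{dz_a}{2\pi iz_a}\ \Phi=\sum_{F\text{ active}}J_F\;.
\end{equation}

To prove this, write $\Phi=H/\prod_{D\in\mathcal P}(1-w_D)$. The function $H$ is holomorphic for $|s|<|\zeta|+1$, so its Laurent series converges locally uniformly there. Both sides of \eqref{finitezeta} are linear and continuous in $H$. We may therefore take $H$ to be a Laurent polynomial.

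Suppose that the divisors in the denominator do not form a branch. They then have no common zero, and the Nullstellensatz gives Laurent polynomials $f_D$ with $\sum_Df_D(1-w_D)=1$. Multiplying $\Phi$ by this identity splits it into terms with fewer factors in the denominator. By repeating the step we reduce to $\Phi=H/\prod_{D\in S}(1-w_D)$ with $S$ a branch. Now $J_F=0$ unless $F\subset S$.

Let $\boldsymbol\delta(w)=\sum_{n\in\Z}w^n$. For $T\subset S$, let $X_T$ be the constant term in $z$ of
\begin{equation}
H\prod_{D\in T}\boldsymbol\delta(w_D)\prod_{D\in S\setminus T}\ \sum_{n\geq0}w_D^n\;.
\end{equation}
It is a finite sum, because the weights are independent. The left side of \eqref{finitezeta} is $X_\emptyset$. The average defining $J_F$ is computed by expanding in the Laurent series valid at $s=s_F$, multiplying by $\prod_{D\in F}\boldsymbol\delta(w_D)$ and taking the constant term. One checks this on monomials by orthogonality of characters. For $D\in S\setminus F$, the expansion of $(1-w_D)^{-1}$ is $\sum_{n\geq0}w_D^n$ if $\rho_D\cdot s_F<h_D$, and $\sum_{n\geq0}w_D^n-\boldsymbol\delta(w_D)$ if $\rho_D\cdot s_F>h_D$. The right side of \eqref{finitezeta} is therefore $\sum_{T\subset S}N_TX_T$, where
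\begin{equation}\label{NT}
N_T=\sum_{F\subset T}(-1)^{|T\setminus F|}\prod_{D\in F}\mathbf 1\big[\lambda_D^F>0\big]\prod_{D\in T\setminus F}\mathbf 1\big[\rho_D\cdot s_F>h_D\big]\;.
\end{equation}
We have $N_\emptyset=1$, and appendix \ref{app:comb} shows that $N_T=0$ for $T\neq\emptyset$. This proves \eqref{finitezeta}.

\subsection{Higgs branch and vortices}\label{sec:higgs}

Suppose that the vector $\eta$ in \eqref{bound} lies in a chamber $\fc$, at distance $\kappa>\delta$ from its boundary. We send $\zeta$ to infinity in the direction of $\eta$.

\paragraph{Small denominators}
Let $z$ lie on all divisors of a branch $F$. Consider a chiral $j$ that does not occur in $F$, but whose weight is in the span of the weights of $F$. Some circuit $c$ involves $j$ and otherwise only chirals of $F$, and $\prod_i(y_iz^{-\rho_i})^{c_i}=y^c$. If $\|y_jz^{-\rho_j}p^kq^l\|=\tau<1$, it follows that $\|y^cp^{k'}q^{l'}\|\leq|c_j|\tau$ for some $k',l'=O(1+|s|)$. Thus \eqref{dioph} gives
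\begin{equation}\label{smallden}
d(y_jz^{-\rho_j})\geq C^{-1}(1+|s|)^{-K}\;.
\end{equation}

Weights outside the span are handled by the choice of $\zeta$. For large $\Lambda$, let $\mathcal P$ consist of the $O(\Lambda^2)$ divisors with $h_D\leq C_0\Lambda$. Take $C_0$ so large that $|w_D|<e^{-1}$ for all other divisors when $|s|\leq\Lambda|\eta|+2$. There are $O(\Lambda^{2r})$ pairs $(F,D)$ such that $D\notin F$ and $F\cup\{D\}\subset\mathcal P$ is a branch. For each of them, $\rho_D\cdot s_F-h_D$ is an affine function of $\zeta$, whose gradient belongs to a fixed finite set of non-zero vectors. The slabs where one of these functions is smaller than $\Lambda^{-2r-1}$ in modulus fill a volume $O(\Lambda^{-1})$ of any unit ball. So we can choose $\zeta$ with
\begin{equation}\label{margin}
|\zeta-\Lambda\eta|\leq1\;,\qquad |\rho_D\cdot s_F-h_D|\geq\Lambda^{-2r-1}\quad\text{for all these pairs}\;.
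\end{equation}
For chirals that occur in $F$, the factor $d^{-1}$ in \eqref{bound} is canceled by $1-w_D$. Altogether, every active branch obeys
\begin{equation}\label{JF}
|J_F|\leq\Lambda^{C}e^{-\eta\cdot s_F+\delta|s_F|}\;.
\end{equation}

\paragraph{Suppressed branches}
Let $F$ be active, and suppose that the cone of its weights does not contain $\fc$. This includes all $F$ with $|F|<r$. The cone is then disjoint from $\fc$, so its distance from $\Lambda\eta$ is at least $\kappa\Lambda$. It contains $\zeta-s_F$, and hence $|s_F|\geq\kappa\Lambda-1$. From \eqref{proj} and \eqref{margin},
\begin{equation}
\eta\cdot s_F\geq\frac{|s_F|^2-|s_F|}{\Lambda}\geq\Big(\kappa-\frac2\Lambda\Big)|s_F|\;.
\end{equation}
Since $\kappa>\delta$, the bound \eqref{JF} is exponentially small in $\Lambda$. There are $O(\Lambda^{2r})$ active branches, so the total contribution of these ones tends to zero.

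\paragraph{Surviving branches}
The other branches have $|F|=r$ and a cone that contains $\fc$. For them $s_F$ and $J_F$ are independent of $\zeta$, and $J_F$ is the sum of the residues at the $|\det\sigma|$ solutions of \eqref{pole}. Each such branch is active for all sufficiently large $\Lambda$. Its cone contains $\eta-\kappa s_F/|s_F|$, and $s_F$ has positive product with every generator. Hence $\eta\cdot s_F\geq\kappa|s_F|$. By \eqref{bound} and \eqref{smallden}, each residue is at most
\begin{equation}\label{resbound}
C(1+|s_F|)^C\,e^{-(\kappa-\delta)|s_F|}
\end{equation}
in modulus. The number of poles grows polynomially with $|s_F|$, so the residues are absolutely summable.

We can now let $\Lambda\to\infty$ in \eqref{finitezeta}. The integral of $\Phi$ is the sum of its residues at all poles belonging to the Higgs vacua of $\fc$. For $\Phi=\Delta_t$, section \ref{sec:vacua} turns this into the following statement.

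\begin{theorem}\label{thm:fact}
Let the fugacities be Diophantine and non-degenerate. Suppose that $\xe$ lies in a chamber $\fc$, at distance more than $\delta_*$ from its boundary. In the non-resonant case this only means $\xe\in\fc$. Then the series \eqref{series} converge absolutely in every vacuum of $\fc$, and
\begin{equation}\label{fact}
I(t)=\sum_{\text{\rm Higgs vacua of }\fc}\Zcl\ \Zol\ \Zv\ \Zav\;.
\end{equation}
\end{theorem}

\subsection{Degenerate vacua}\label{sec:deg}

We now drop non-degeneracy. Choose real numbers $\nu_j$ with $\sum_jc_j\nu_j\neq0$ for every circuit, and replace $y_j$ by $y_je^{\epsilon\nu_j}$. The solutions of \eqref{pole} depend analytically on $\epsilon$. By \eqref{intertwine} the residues become
\begin{equation}\label{Reps}
R_{m,n}(\epsilon)=\Zcl\,\Zol\ e^{-\epsilon\,\nu(m,n)}A_mB_n\;,\qquad \nu(m,n)=\sum_j\nu_j\,\rho_j(m)\rho_j(n)\;.
\end{equation}
All factors are meromorphic in $\epsilon$. The order of their poles at $\epsilon=0$ is at most the number of chirals, because each gamma function or bracket has at most a simple pole there.

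Fix $K'>\max(K,2r+1)$ and let $\Lambda$ be large. For $0<|\epsilon|\leq\Lambda^{-K'}$ and $k,l=O(\Lambda)$, condition \eqref{dioph} gives
\begin{equation}
\big\|y^c\,e^{\epsilon\sum_jc_j\nu_j}\,p^kq^l\big\|\geq|\epsilon|/C\;,
\end{equation}
whether or not $y^cp^kq^l=1$. The divisors in $\mathcal P$ then intersect as in the non-degenerate case, so \eqref{finitezeta} applies. In the region $|s|=O(\Lambda)$ the left side of \eqref{polysum} changes by $O(\epsilon\Lambda^2)$, which is bounded, so \eqref{bound} persists. The quantities in \eqref{margin} change by $O(\epsilon)$, so the set of active branches does not depend on $\epsilon$. On the circle $|\epsilon|=\Lambda^{-K'}$, the bound \eqref{smallden} holds with right side $C^{-1}\Lambda^{-K'}$.

Average \eqref{finitezeta} over this circle. The left side is holomorphic in $\epsilon$ and returns its value at $\epsilon=0$. The suppressed branches are still exponentially small. Each residue on an active branch has no pole in the disk except at $\epsilon=0$, so it is replaced by the constant term $\CT_\epsilon$ of its Laurent series. Cauchy's estimate on a circle of radius of order $(1+|s_F|)^{-K'}$ shows that the Laurent coefficients of $R_{m,n}$ of any fixed order obey a bound of the form \eqref{resbound}. We can therefore send $\Lambda\to\infty$ as before.

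Finally, fix $n$ with $B_n\not\equiv0$ and solve \eqref{Reps} for $A_m$. This shows that each Laurent coefficient of $A_m$ decays exponentially in $m$, and the same holds for $B_n$. Only a bounded number of these coefficients, and of powers of $\nu(m,n)$, enter the constant term.

\begin{theorem}\label{thm:deg}
Under the hypotheses of Theorem \ref{thm:fact}, but without non-degeneracy,
\begin{equation}\label{factdeg}
I(t)=\sum_{\text{\rm Higgs vacua of }\fc}\ \sum_{m,n}\CT_\epsilon\Big[\Zcl\,\Zol\ e^{-\epsilon\,\nu(m,n)}A_mB_n\Big]\;.
\end{equation}
Each vacuum contributes a finite sum of products of an absolutely convergent series in $m$ and an absolutely convergent series in $n$. The terms of these series are Laurent coefficients of $A_m$ or $B_n$, multiplied by monomials in $m$ or $n$.
\end{theorem}

\subsection{Divergence outside the chamber}\label{sec:sharp}

We return to non-degenerate fugacities, resonant or not. Assume that all series of $\fc$ converge absolutely although $\xe\notin\fc$. We derive a contradiction.

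\paragraph{Reduction to one variable}
The chamber has a facet whose primitive inward normal $v\in\Z^r$ satisfies $\xe\cdot v\leq0$. An open part of this facet lies inside the cone of $r-1$ independent weights. Adding to them any $\rho_j$ with $\rho_j\cdot v>0$ gives a basis whose cone meets $\fc$, and hence contains it. Such $j$ exist, since the weights span $\R^r$ and sum to zero.

Choose a branch $F$ made of divisors $(i,k_i,l_i)$ of these $r-1$ chirals, and a point $z_0$ on it. Define
\begin{equation}
f(w)=\Big[\Delta_t\prod_{D\in F}(1-w_D)\Big](z_0w^v)\;,\qquad w\in\C^*\;.
\end{equation}
The chiral factors that do not depend on $w$ are finite and non-zero. If a root has $\alpha\cdot v=0$, a multiple of it is an integer combination $\sum_ib_i\rho_i$ of the weights of $F$. Its two theta functions can then vanish only for one value of $\sum_ib_il_i$ and one value of $\sum_ib_ik_i$, respectively. We choose $k_i,l_i$ to avoid these values.

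Then $f\not\equiv0$. It has poles, because each remaining theta function can cancel the poles of a chiral for only one value of $k$ or of $l$. Let $w_i$ be the poles in $|w|<1$, and $R_i$ the residues of $f\,dw/w$. All but finitely many of these poles come from chirals with $\rho_j\cdot v>0$, and so belong to vacua of $\fc$. Our assumption therefore gives $\sum_i|R_i|<\infty$.

\paragraph{Behavior at the origin}
Let $\langle\,\cdot\,\rangle_N$ be the Haar average over the annulus $|q|^{N+1}\leq|w|\leq|q|^N$. By \eqref{polysum} and the statement on averages in appendix \ref{app:gamma},
\begin{equation}
\langle\log|f|\rangle_N=-N\omega_2\,\xe\cdot v+O(1)\;.
\end{equation}
This is bounded below. By Jensen's inequality, $\langle|f|\rangle_N$ stays away from zero.

Now write
\begin{equation}
f(w)=h(w)+\sum_iR_i\,\frac{w}{w-w_i}\;,
\end{equation}
with $h$ holomorphic for $0<|w|<1$. The averages $\langle|w/(w-w_i)|\rangle_N$ are bounded uniformly in $i$ and $N$, and tend to zero for each $i$. By dominated convergence, $\langle|f-h|\rangle_N\to0$. For large $N$, the $N$-th annulus contains a circle at logarithmic distance at least $N^{-3}$ from all poles of the gamma functions. On it $|h|\leq e^{CN}$ by \eqref{gammabound}. Cauchy's estimate then shows that $h$ has at most a pole at the origin.

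Since $\langle|f|\rangle_N$ does not tend to zero, $h$ does not vanish at the origin. Thus $h=h_0w^{-k}(1+O(w))$ with $h_0\neq0$ and $k\geq0$. The function $\phi=w^kf$ then satisfies $\phi(q^Nw)\to h_0$ in $L^1$ on every annulus, and so almost everywhere along a subsequence. By \eqref{cocycle}, $\phi(pw)/\phi(w)$ is invariant under $w\to qw$, so it must equal one. The average of $|\phi-h_0|$ is then the same on all annuli of logarithmic width $\omega_1$, and it tends to zero. Hence $\phi$ is constant, which contradicts the existence of poles of $f$.

\begin{theorem}\label{thm:sharp}
Let the fugacities be Diophantine and non-degenerate. If $\xe\notin\fc$, at least one vortex or anti-vortex series of $\fc$ fails to converge absolutely. For semisimple $G$ at $t_\alpha=1$, this happens in every chamber.
\end{theorem}

\subsection{Removing the deformation}

If $\xe$ lies in a chamber already at $t_\alpha=1$, Theorems \ref{thm:fact} and \ref{thm:deg} compute the index directly for non-resonant fugacities. We now treat the other cases.

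\paragraph{Semisimple groups}
The positive roots generate a cone of full dimension. We can therefore choose integers $e_\alpha\geq0$ such that $\beta=\sum_{\alpha>0}e_\alpha\alpha$ lies in no hyperplane spanned by weights. Let $\fc$ be the chamber of $\beta$ and set $t_\alpha=t^{e_\alpha}$. Then $\xe=\beta\log|t|/\log|q|$ lies in $\fc$ for all $0<|t|<1$. The vacua, the factor $\Zol$ and the Diophantine condition do not depend on $t$, and $I(t)$ is holomorphic at $t=1$.

\paragraph{Abelian factors}
If $G$ has abelian factors, choose characters $\chi$ of $G$ that together with the roots span $\R^r$. For each of them add two chirals of weight $\chi$ with fugacities $\sqrt{pq}\,(u_\chi t_\chi)^{\pm1}$, and two of weight $-\chi$ with fugacities $\sqrt{pq}\,u_\chi^{\pm1}$, where $|u_\chi|=1$. These fields preserve \eqref{anom}, and they cancel in pairs at $t_\chi=1$. They shift $\xe$ by $\chi\log^2|t_\chi|/(\omega_1\omega_2)$.

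We can thus shift $\xe$ by any small positive combination of the $\alpha$ and $\chi$. A generic ray of such shifts begins inside a single chamber of the enlarged theory. We let all $t_\alpha,t_\chi\to1$ along a sequence for which $\xe$ is on this ray. Every new circuit fugacity depends on the phases of the $u_\chi$ or $t_\chi$, so \eqref{dioph} holds for almost every choice of these phases. The integrand converges uniformly on the unit torus to the original one.

\begin{theorem}\label{thm:limit}
Let the fugacities be Diophantine and non-resonant. For semisimple $G$,
\begin{equation}\label{final}
I=\lim_{t\to1,\ |t|<1}\ \sum_{\text{\rm Higgs vacua of }\fc}\Zol\ \Zv(t)\ \Zav(t)\;.
\end{equation}
All series converge absolutely, and the sum over vacua differs from $I$ by $O(|1-t|)$. For general $G$, formula \eqref{main} holds along the sequence just described, with the vacua of the enlarged theory. For degenerate fugacities the summand is read as in \eqref{factdeg}.
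\end{theorem}

\paragraph{Resonant fugacities}
For semisimple $G$, a contour integral can replace the limit, whether or not the fugacities are resonant. Cauchy's formula gives, for $M>1$,
\begin{equation}
I=\Big(\oint_{|t|=M}-\oint_{|t|=1/M}\Big)\frac{dt}{2\pi i}\,\frac{I(t)}{t-1}\;.
\end{equation}
For large $M$ the vector $\xe$ is farther than $\delta_*$ from all walls on both circles. There $I(t)$ is given by \eqref{fact} or \eqref{factdeg}, in the chambers of $-\beta$ and $\beta$ respectively. This covers almost all of the real backgrounds $q=\bar p$.

\paragraph{Reduced measure}
The limit can also be avoided at the cost of factorization, using the idea of \cite{LMR}. Let $G$ be semisimple and $t_\alpha=1$. The Weyl denominator formula gives $\sum_{\pi\in\mathcal W}\prod_{\alpha>0}(1-z^{-\pi\alpha})^{-1}=1$. Since $\Delta_1$ is Weyl invariant, it can be replaced under the integral by
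\begin{equation}
\Phi=|\mathcal W|\,\Delta_1\prod_{\alpha>0}(1-z^{-\alpha})^{-1}\;.
\end{equation}
The function $\theta(w;q)/(1-w)$ is holomorphic on $\C^*$. Its modulus is at most $Ce^{Q_{\omega_2}(\log|w|)}|w|^{-\gamma}$ for any $\gamma\in[0,1]$. Hence $\Phi$ obeys \eqref{bound} with $\eta=\sum_{\alpha>0}\gamma_\alpha\alpha$, for any $\gamma_\alpha\in[0,1]$. We take $\eta$ to be a small positive multiple of $\beta$ and apply sections \ref{sec:mixed}--\ref{sec:deg} to $\Phi$.

\begin{theorem}\label{thm:reduced}
Let $G$ be semisimple and the fugacities Diophantine and non-resonant. With $t_\alpha=1$,
\begin{equation}\label{reduced}
I=|\mathcal W|\sum_{\text{\rm Higgs vacua of }\fc}\ \sum_{m,n}\frac{\Zol\ A_m(x)\,B_n(x)}{\prod_{\alpha>0}\big(1-x^{-\alpha}p^{-\alpha(m)}q^{-\alpha(n)}\big)}\;,
\end{equation}
and the sum converges absolutely. For degenerate fugacities one applies $\CT_\epsilon$ to each term.
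\end{theorem}

Terms with an identically vanishing denominator are omitted, since the factor $\theta(z^\alpha;p)$ makes the corresponding residue of $\Phi$ vanish.

\section{Examples}\label{sec:ex}

In this section the fugacities are Diophantine and non-resonant. In the first three examples they are also non-degenerate.

\paragraph{$U(1)$ gauge theory}
Take $N\geq2$ chirals of weight $+1$ and $N$ of weight $-1$, with fugacities $\sqrt{pq}\,a_f$ and $\sqrt{pq}/b_f$, where $\prod_fa_f=\prod_fb_f=1$. The formula of \cite{Peelaers} is \eqref{fact} for the positive chamber. It holds with absolutely convergent series if and only if
\begin{equation}
\xe=\xi+\frac{\sum_f\big(\log^2|a_f|-\log^2|b_f|\big)}{2\log|p|\log|q|}>0\;.
\end{equation}
A positive bare FI parameter is not necessary, as one sees from $\xi=0$, $|b_f|=1$ and $|a_1|\neq1$. It is not sufficient either. Take $N=2$, $\xi=1$, $|a_f|=1$ and $\sqrt{\omega_1\omega_2}<\log|b_1|<\frac12(\omega_1+\omega_2)$. Then $\xe<0$, and one must use the vacua of the negatively charged fields.

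\paragraph{$SU(2)$ gauge theory}
Take $2N\geq6$ doublets with fugacities $Y_A$, where $\prod_AY_A=(pq)^{N-2}$. The vacua of the positive chamber are $x=Y_B$. The vortex coefficients of \cite{Peelaers} are
\begin{equation}
c^B_k(p,q)=\prod_{i=0}^{2k-1}\frac{\theta(p^{-i-1}Y_B^{-2};q)}{\theta(p^iY_B^2;q)}\ \prod_{A=1}^{2N}\prod_{i=0}^{k-1}\frac{\theta(p^iY_AY_B;q)}{\theta(p^{-i-1}Y_A/Y_B;q)}\;.
\end{equation}
By Theorem \ref{thm:sharp}, the series $\sum_kc_k^B(p,q)$ and $\sum_kc^B_k(q,p)$ cannot all converge absolutely. This also holds for resonant bases. For Diophantine, non-degenerate parameters it answers negatively the question of \cite{Spi24} whether all their radii of convergence can exceed one. Theorem \ref{thm:limit} gives instead
\begin{equation}
I=\lim_{t\uparrow1}\frac12\sum_{B=1}^{2N}\frac{\prod_{A\neq B}\Gamma(Y_AY_B)\Gamma(Y_A/Y_B)}{\Gamma(Y_B^{-2})}
\left(\sum_{k\geq0}\frac{\theta(tp^{-2k}Y_B^{-2};q)}{\theta(p^{-2k}Y_B^{-2};q)}\,c_k^B(p,q)\right)\left(\sum_{l\geq0}t^{2l}c^B_l(q,p)\right).
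\end{equation}
For $N=3$ the left side equals $\prod_{A<B}\Gamma(Y_AY_B)$ by the elliptic beta integral \cite{Spi01}. We thus obtain a regulated form of the non-terminating summation formula sought in \cite{Spi24}.

\paragraph{$SU(N)$ SQCD}
Factorization in this case was anticipated in \cite{Peelaers}, and \cite{Yoshida} proposed a formula obtained by constraining the vorticities of the $U(N)$ theory. Take $N_f>N$ flavors, contributing $\prod_{a,f}\Gamma(y_f/z_a)\Gamma(\tilde y_fz_a)$ with $\prod_az_a=1$ and $\prod_fy_f\tilde y_f=(pq)^{N_f-N}$. Every circuit is charged under the flavor or baryon symmetry, so generic fugacities are non-degenerate.

The weights are $\pm\mathbf e_a$, with $\sum_a\mathbf e_a=0$, and the chambers are the Weyl chambers. We can take $t_\alpha=t$ for all $\alpha>0$, which selects $\eta_1>\dots>\eta_N$. A basis omits one color $a_0$. Since $\eta=\sum_{a\neq a_0}(\eta_a-\eta_{a_0})\mathbf e_a$, its cone contains $\eta$ when it uses quarks for $a<a_0$ and antiquarks for $a>a_0$. The vacua are therefore labeled by $a_0$ and by a flavor $f_a$ for each $a\neq a_0$:
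\begin{equation}
x_a=y_{f_a}\quad(a<a_0)\;,\qquad x_a=\tilde y_{f_a}^{-1}\quad(a>a_0)\;,\qquad x_{a_0}=\prod_{a\neq a_0}x_a^{-1}\;.
\end{equation}
Formula \eqref{final} holds with these $NN_f^{N-1}$ vacua and
\begin{align}
\Zol&=\frac1{N!}\ {\prod_{a,f}}'\ \Gamma(y_f/x_a)\,\Gamma(\tilde y_fx_a)\;,\\
\Zv&=\sum_m\prod_{a<b}\Big(-\frac{x_b}{x_a}\Big)^{m_{ab}}p^{-\binom{m_{ab}}2}\,\theta\Big(tp^{-m_{ab}}\frac{x_b}{x_a};q\Big)\prod_{a,f}[y_f/x_a;p,q]_{-m_a}[\tilde y_fx_a;p,q]_{m_a}\;,\\
\Zav&=\sum_n\prod_{a<b}\Big(-\frac{tx_b}{x_a}\Big)^{n_{ab}}q^{-\binom{n_{ab}+1}2}\,\theta\Big(q^{n_{ab}}\frac{x_a}{x_b};p\Big)\prod_{a,f}[y_f/x_a;q,p]_{-n_a}[\tilde y_fx_a;q,p]_{n_a}\;.
\end{align}
The prime omits the $N-1$ factors $\Gamma(1)$, and $m_{ab}=m_a-m_b$. The first sum runs over $m\in\Z^N$ with $\sum_am_a=0$, $m_a\geq0$ for $a<a_0$ and $m_a\leq0$ for $a>a_0$. The second has the same range.

\paragraph{$\mathcal N=4$ super Yang-Mills theory}
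For gauge algebra $\mathfrak{su}(N)$ there are three adjoint chirals with $y_1y_2y_3=pq$. The fugacities are degenerate for $N\geq3$. We use coordinates on the torus of $PSU(N)$, in which every basis has determinant $\pm1$. A basis is a spanning tree on $N$ vertices whose edges are oriented and carry one of three flavors. A chamber fixes the orientations, which leaves $3^{N-1}N^{N-2}$ vacua.

We choose the $\nu_j$ to sum to zero over the six chirals of weight $\pm\alpha$, for each $\alpha>0$. This is compatible with $\sum_jc_j\nu_j\neq0$, because a circuit involves at most two of these six. Then $\nu(m,n)=0$. Restoring the zero weights, we find
\begin{equation}
I=\big[\Gamma(y_1)\Gamma(y_2)\Gamma(y_3)\big]^{N-1}\ \lim_{t\uparrow1}\ \sum_{\text{flavored trees}}\CT_\epsilon\Big[\Zol\ \Zv(t)\ \Zav(t)\Big]\;,
\end{equation}
where the series are summed order by order in $\epsilon$. Formula \eqref{reduced} gives the same index as a sum over these trees with no limit.

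\appendix

\section{Elliptic gamma function}\label{app:gamma}

We use $(w;q)_\infty=\prod_{k\geq0}(1-wq^k)$ and
\begin{equation}
\theta(w;q)=(w;q)_\infty(q/w;q)_\infty\;,\qquad \Gamma(w)=\prod_{k,l\geq0}\frac{1-p^{k+1}q^{l+1}/w}{1-p^kq^lw}\;.
\end{equation}
They satisfy $\Gamma(w)\Gamma(pq/w)=1$ and $\Gamma(pw)=\theta(w;q)\Gamma(w)$. For all $k,l\in\Z$,
\begin{equation}\label{shifts}
\begin{aligned}
\theta(q^lw;q)&=(-w)^{-l}q^{-\binom l2}\,\theta(w;q)\;,\\
\Gamma(p^kq^lw)&=(-w)^{-kl}p^{-l\binom k2}q^{-k\binom l2}\,[w;p,q]_k\,[w;q,p]_l\ \Gamma(w)\;.
\end{aligned}
\end{equation}

\paragraph{Subtracting the polynomials}
With $u=\log|w/\sqrt{pq}|$, define
\begin{equation}
g(w)=\log|\theta(w;q)|-Q_{\omega_2}(\log|w|)\;,\qquad E(w)=\log|\Gamma(w)|-P(u)\;.
\end{equation}
By \eqref{shifts}, $g$ is a function on the torus $\C^*/q^\Z$. It differs from $\log\|w\|_q$ by a continuous function, where $\|w\|_q=\min_{l\in\Z}\|wq^l\|$. In particular it is bounded above, which is the bound on $\theta$ used in the text. Its mean is zero. Indeed, $\log|\theta|$ averages to zero on each circle in $|q|<|w|<1$, and $Q_{\omega_2}$ has zero mean on $(-\omega_2,0)$. A direct computation gives $P(u-\omega_1)-P(u)=Q_{\omega_2}(\log|w|)$, and hence
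\begin{equation}\label{Erec}
E(pw)=E(w)+g(w)\;.
\end{equation}

\paragraph{Averages}
The average of $E$ over an annulus of logarithmic width $\omega_2$ depends continuously on the radius. By \eqref{Erec} it is unchanged when the radius is multiplied by $|p|$, so it is bounded. The same follows for widths that are integer multiples of $\omega_2$. The function $g$ and its analog for $\theta(w;p)$ are periodic and locally integrable, so they have bounded averages on annuli of any fixed width. These are the facts used in section \ref{sec:sharp}.

\paragraph{Proof of \eqref{gammabound}}
Let $0<\varrho<\frac12\min(1,\omega_2)$, and let $\log_+$ be the positive part of the logarithm. The function $g_\varrho=g+\log_+(\varrho/\|w\|_q)$ is continuous on the torus, and its mean tends to zero with $\varrho$. There are constants $\gamma_\varrho$ and $C_\varrho$ such that
\begin{equation}\label{weyl}
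\Big|\sum_{i=0}^{M-1}g_\varrho(p^iw)\Big|\leq\gamma_\varrho M+C_\varrho\qquad\text{for all }w\text{ and }M\geq0\;.
\end{equation}
One can always take $\gamma_\varrho=\sup|g_\varrho|$. In the non-resonant case the powers of $p$ are dense in the torus. By Weyl's equidistribution theorem, orbit averages of a continuous function then converge uniformly to its mean. In that case we can arrange that $\gamma_\varrho\to0$ as $\varrho\to0$.

Write $w=p^{\pm M}w_0$, with $w_0$ in the annulus $|u|\leq\omega_1/2$ and $0\leq M\leq|u|/\omega_1+\frac12$. This annulus contains no zeros or poles of $\Gamma$, so $E(w_0)$ is bounded. For the upper sign, \eqref{Erec}, \eqref{weyl} and $g\leq g_\varrho$ give $E(w)\leq\gamma_\varrho M+C$. For the lower sign they give
\begin{equation}\label{Elower}
E(w)=E(w_0)-\sum_{i=0}^{M-1}g(p^iw)\leq\gamma_\varrho M+C+\int_0^\varrho n(\tau)\frac{d\tau}\tau\;,
\end{equation}
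where $n(\tau)$ counts the indices $0\leq i<M$ with $\|p^iw\|_q<\tau$.

For $0\leq i<M$ we have $\log|p^iw|\geq-\omega_2/2$, so negative powers of $q$ cannot bring $p^iw$ within $\varrho$ of one. Thus $n(\tau)=0$ for $\tau\leq\min(d(w),\varrho)$. Next, \eqref{dioph} implies $\|p^k\|_q\geq C_1^{-1}|k|^{-K}$ for $k\neq0$. Two indices counted by $n(\tau)$ satisfy $\|p^{i-i'}\|_q<2\tau$, and so differ by at least $(2C_1\tau)^{-1/K}$. Therefore $n(\tau)\leq1+M(2C_1\tau)^{1/K}$. Inserting both facts in \eqref{Elower}, we obtain for either sign
\begin{equation}
E(w)\leq-\log d(w)+\Big(\gamma_\varrho+K(2C_1\varrho)^{1/K}\Big)M+C\;.
\end{equation}
Any fixed $\varrho$ gives \eqref{gammabound} with a finite $\delta_0$. In the non-resonant case the coefficient of $M$ tends to zero with $\varrho$, so $\delta_0=0$.

\section{A combinatorial identity}\label{app:comb}

The vanishing of \eqref{NT} for a non-empty branch $T$ is a form of Langlands' combinatorial lemma \cite[\S6]{Arthur}. We include a proof.

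For $D\in F\subset T$, let $\rho_D^\perp$ be the component of $\rho_D$ orthogonal to the weights of $F\setminus\{D\}$. Projecting \eqref{Dterm} gives $s_{F\setminus\{D\}}-s_F=\lambda_D^F\rho_D^\perp$, and so
\begin{equation}\label{edge}
\rho_D\cdot s_{F\setminus\{D\}}-h_D=\lambda_D^F\,|\rho_D^\perp|^2\;.
\end{equation}
Each term of $N_T$ is defined by $|T|$ affine inequalities in $\zeta$ with independent gradients. At a generic point of one of the resulting hyperplanes, at most one inequality of each term changes. By \eqref{edge}, the inequality labeled by $D$ is the same for $F$ and for $F\setminus\{D\}$. Where it is saturated we have $s_F=s_{F\setminus\{D\}}$, so the other inequalities of these two terms agree as well. The two terms have opposite signs and their jumps cancel. Hence $N_T$ takes the same value for all generic $\zeta$.

We evaluate it near $\zeta=0$. The term $F=\emptyset$ vanishes there, since $T\neq\emptyset$ and $h_D>0$. A non-empty $F$ is not active there, since \eqref{proj} would give $h_D\leq|\rho_D||\zeta|$ for $D\in F$. Thus $N_T=0$.

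\begin{thebibliography}{99}
\setlength\itemsep{0pt}
\bibitem{Pestun} V.~Pestun, ``Localization of gauge theory on a four-sphere and supersymmetric Wilson loops,'' arXiv:0712.2824.
\bibitem{Pasquetti} S.~Pasquetti, ``Factorisation of $\mathcal N=2$ theories on the squashed 3-sphere,'' arXiv:1111.6905.
\bibitem{BC} F.~Benini and S.~Cremonesi, ``Partition functions of $\mathcal N=(2,2)$ gauge theories on $S^2$ and vortices,'' arXiv:1206.2356.
\bibitem{DGLL} N.~Doroud, J.~Gomis, B.~Le Floch and S.~Lee, ``Exact results in $D=2$ supersymmetric gauge theories,'' arXiv:1206.2606.
\bibitem{BDP} C.~Beem, T.~Dimofte and S.~Pasquetti, ``Holomorphic blocks in three dimensions,'' arXiv:1211.1986.
\bibitem{FHY} M.~Fujitsuka, M.~Honda and Y.~Yoshida, ``Higgs branch localization of 3d $\mathcal N=2$ theories,'' arXiv:1312.3627.
\bibitem{BP} F.~Benini and W.~Peelaers, ``Higgs branch localization in three dimensions,'' arXiv:1312.6078.
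\bibitem{Romelsberger} C.~R\"omelsberger, ``Counting chiral primaries in $\mathcal N=1$, $d=4$ superconformal field theories,'' arXiv:hep-th/0510060.
\bibitem{KMMR} J.~Kinney, J.~Maldacena, S.~Minwalla and S.~Raju, ``An index for 4 dimensional super conformal theories,'' arXiv:hep-th/0510251.
\bibitem{DO} F.~A.~Dolan and H.~Osborn, ``Applications of the superconformal index for protected operators and $q$-hypergeometric identities to $\mathcal N=1$ dual theories,'' arXiv:0801.4947.
\bibitem{Peelaers} W.~Peelaers, ``Higgs branch localization of $\mathcal N=1$ theories on $S^3\times S^1$,'' JHEP {\bf 08} (2014) 060, arXiv:1403.2711.
\bibitem{Yoshida} Y.~Yoshida, ``Factorization of 4d $\mathcal N=1$ superconformal index,'' arXiv:1403.0891.
\bibitem{NP} F.~Nieri and S.~Pasquetti, ``Factorisation and holomorphic blocks in 4d,'' arXiv:1507.00261.
\bibitem{GJLLL} K.~Goldstein, V.~Jejjala, Y.~Lei, S.~van Leuven and W.~Li, ``Residues, modularity, and the Cardy limit of the 4d $\mathcal N=4$ superconformal index,'' arXiv:2011.06605.
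\bibitem{JLLL} V.~Jejjala, Y.~Lei, S.~van Leuven and W.~Li, ``Modular factorization of superconformal indices,'' arXiv:2210.17551.
\bibitem{KS} D.~I.~Krotkov and V.~P.~Spiridonov, ``Infinite elliptic hypergeometric series: convergence and difference equations,'' arXiv:2307.08002.
\bibitem{Spi24} V.~P.~Spiridonov, ``Elliptic hypergeometric functions: integrals versus series,'' arXiv:2412.12673.
\bibitem{LMR} S.~van Leuven, K.~Mathieson and P.~Roy, ``Residue sums for superconformal indices,'' arXiv:2511.10732.
\bibitem{CKW} C.~Closset, H.~Kim and B.~Willett, ``$\mathcal N=1$ supersymmetric indices and the four-dimensional A-model,'' arXiv:1707.05774.
\bibitem{BM} F.~Benini and E.~Milan, ``A Bethe Ansatz type formula for the superconformal index,'' arXiv:1811.04107.
\bibitem{HO} G.~J.~Heckman and E.~M.~Opdam, ``Yang's system of particles and Hecke algebras,'' Ann.\ of Math.\ {\bf 145} (1997) 139.
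\bibitem{JK} L.~C.~Jeffrey and F.~C.~Kirwan, ``Localization for nonabelian group actions,'' Topology {\bf 34} (1995) 291.
\bibitem{HL} G.~H.~Hardy and J.~E.~Littlewood, ``Notes on the theory of series (XXIV): a curious power-series,'' Proc.\ Cambridge Philos.\ Soc.\ {\bf 42} (1946) 85.
\bibitem{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric Varieties}, American Mathematical Society, 2011.
\bibitem{Spi01} V.~P.~Spiridonov, ``On the elliptic beta function,'' Russian Math.\ Surveys {\bf 56} (2001) 185.
\bibitem{Arthur} J.~Arthur, ``A trace formula for reductive groups I,'' Duke Math.\ J.\ {\bf 45} (1978) 911.
\end{thebibliography}

\end{document}
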